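\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,a4wide,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\rm{(\arabic*)}}

\title[Sets detected by quasimodular forms]{On the sets detected by quasimodular forms}
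\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasimodular forms, vanishing of Fourier coefficients, MacMahon partition functions}
\subjclass[2020]{11F11, 11F30, 11F80, 11N64}

\begin{document}
\begin{abstract}
Craig, van Ittersum, and Ono found equations in partition functions whose solutions are the primes. We determine which other sets arise in this way. For any polynomial equation in $n$ and the $n$-th Fourier coefficients of quasimodular forms, of any levels and integral weights, the solution set is a union of families $\{mp_1\cdots p_s\}$. Here the primes $p_j$ vary freely in Chebotarev classes, and for each choice of classes $m$ lies in a set with counting function $O(x^{1-\kappa\log\log\log x/\log\log x})$. In level one, apart from such a set and from counterexamples to Lehmer's conjecture for eigenforms, a nonconstant quasimodular form vanishes only on finitely many dilates of the primes.
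\end{abstract}
\maketitle

\section{Introduction}

Let $M_a(n)$ be MacMahon's partition function, defined by
\[
\sum_{n\geqslant 1}M_a(n)q^n=\sum_{0<s_1<\dots<s_a}\ \prod_{j=1}^a\frac{q^{s_j}}{(1-q^{s_j})^2}.
\]
Craig, van Ittersum, and Ono \cite{CvIO} showed that the solutions $n\geqslant 2$ of
\[
(n^2-3n+2)M_1(n)=8M_2(n)
\]
are exactly the primes. The series above are quasimodular \cite{AR}, so this is a statement about the \emph{zero set}
\[
Z(F):=\{n\geqslant 1: c_F(n)=0\}
\]
of a quasimodular form $F=\sum c_F(n)q^n$ of mixed weight. They conjectured that a form for $\SL_2(\Z)$ which detects the primes has no cuspidal part. This was proved by Kane, Krishnamoorthy, and Lau \cite{KKL} and by van Ittersum, Mauth, Ono, and Singh \cite{vIMOS}, and was extended to higher level in \cite{KKL2,KL}. Some sets related to the primes were detected by Gomez \cite{Gomez}, and a remark in \cite[Section 4]{KKL} raises the question of the other sets which only Eisenstein series can detect.

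These works begin with a set and look for the forms which detect it. Here we classify the sets that can be detected at all, up to a small error. Put
\[
\LL(x):=\exp\left(\frac{\log x\,\log\log\log x}{\log\log x}\right),
\]
and call a subset of $\N$ \emph{sparse} if it has $O(x\LL(x)^{-\kappa})$ elements up to $x$ for some $\kappa>0$. For a form $F$ on $\SL_2(\Z)$ and $n\geqslant1$ we have
\begin{equation}\label{eq:linear}
c_F(n)=\sum_{k\geqslant 2\text{ even}}P_k(n)\sigma_{k-1}(n)+\sum_f P_f(n)a_f(n).
\end{equation}
Here $f=\sum a_f(n)q^n$ runs over the normalized cuspidal eigenforms, and the $P_k$ and $P_f$ are polynomials, almost all zero. We say that $f$ \emph{occurs} in $F$ if $P_f\neq 0$, and we set
\[
\MM(F):=\{m\geqslant 1: c_F(mp)=0\text{ for all primes }p\nmid m\}.
\]

\begin{thm}\label{thm:linear}
Let $F$ be a nonconstant quasimodular form for $\SL_2(\Z)$.
\begin{enumerate}
\item If some $P_k\neq0$, then $\MM(F)$ is finite, and $Z(F)$ is the union of
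\[
\{mp: m\in\MM(F),\ p\nmid m\text{ prime}\}
\]
and a sparse set. Moreover, $a_f(m)=0$ whenever $m\in\MM(F)$ and $f$ occurs in $F$.
\item If every $P_k=0$, then $Z(F)$ is the union of
\[
\{n: a_f(n)=0\text{ for every $f$ occurring in $F$}\}
\]
and a sparse set.
\end{enumerate}
\end{thm}

Since $a_f(1)=1$, the theorem of \cite{KKL,vIMOS} corresponds to $m=1$. Recall that the generalized Lehmer conjecture asserts that $a_f(n)\ne0$ for all $n\geqslant1$ and all cuspidal eigenforms $f$ of level one.

\begin{cor}\label{cor:linear}
If the zero set of a quasimodular form for $\SL_2(\Z)$ has density zero, then it differs by a sparse set from a finite union of dilates of the primes. Furthermore, the following are equivalent.
\begin{enumerate}
\item Every quasimodular form for $\SL_2(\Z)$ whose zero set is not sparse is Eisenstein.
\item The generalized Lehmer conjecture holds.
\end{enumerate}
\end{cor}

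\begin{rem}
Both parts of $Z(F)$ in Theorem \ref{thm:linear} (1) do occur. If $a+b$ is odd, then $\sum_{de=n}d^ae^b$ is the coefficient of a quasimodular Eisenstein series. Let $\MM$ be a finite set which is closed under taking divisors, and let $u(X)=\prod_{m\in\MM}(X^2-m^2)^2$. The form with coefficients $\sum_{de=n}e\,u(d)u(e)\geqslant0$ has $\MM(F)=\MM$. The form with coefficients $\sum_{de=n}(d^2-1)(e^2-1)(d-e)^2(d+e)$ vanishes exactly at $1$, the primes, and their squares.
\end{rem}

We deduce Theorem \ref{thm:linear} from a result about arbitrary polynomial equations in arbitrary level. Let $\RR_N$ be the $\C$-algebra of functions on $\N$ generated by $1$, $n$, and the $c_F(n)$, where $F$ runs over quasimodular forms of integral weight on $\Gamma_1(N)$. For $\Phi\in\RR_N$, put $Z(\Phi):=\{n:\Phi(n)=0\}$.

Let $E/\Q$ be a finite Galois extension and $S$ a finite set of primes containing those which ramify in $E$. A \emph{class} is the set of primes outside $S$ with a given Frobenius conjugacy class. For $m\geqslant 1$ and a list of classes $\mathbf C=(C_1,\dots,C_s)$ with $s\geqslant0$, define the \emph{cell} of dimension $s$
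\[
[m;\mathbf C]:=\{mp_1\cdots p_s: p_j\in C_j\text{ distinct primes not dividing }m\}.
\]
If $p\,\|\,m$ and $p$ lies in the class $C$, then $[m;\mathbf C]\subseteq[m/p;\mathbf C,C]$. A cell contained in $Z(\Phi)$ is \emph{maximal} if none of these enlargements is contained in $Z(\Phi)$. Each zero is a cell of dimension $0$, so $Z(\Phi)$ is the union of its maximal cells. Our main theorem says that there are few of them. It may be viewed as a multiplicative analogue of the Skolem--Mahler--Lech theorem, with cells in place of arithmetic progressions.

\begin{thm}\label{thm:main}
Let $V\subset\RR_N$ be a finite-dimensional subspace. There exist $E$, $S$, and $\kappa>0$ such that, uniformly for $\Phi\in V$ and all lists of classes $\mathbf C$,
\[
\#\{m\leqslant x: [m;\mathbf C]\text{ is a maximal cell of }Z(\Phi)\}\ll_V x\LL(x)^{-\kappa}.
\]
If $N=1$, one may take $E=\Q$ and $S=\emptyset$.
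\end{thm}

In particular, outside a sparse set every zero has the form $mp$, where $\Phi(mp')=0$ for all primes $p'\nmid m$ in the class of $p$. So a zero set in any level is either sparse or has $\gg x/\log x$ elements up to $x$. In level one we can list the possible counting functions.

\begin{thm}\label{thm:count}
Let $\Phi\in\RR_1$ be nonzero; for example, $\Phi$ may be any polynomial in $n,M_1(n),M_2(n),\dots$ which does not vanish for all $n$. Exactly one of the following holds.
\begin{enumerate}
\item The set $Z(\Phi)$ is sparse.
\item There are an integer $s\geqslant1$ and a constant $\gamma>0$ such that
\[
\#\{n\leqslant x:\Phi(n)=0\}\sim\gamma\,\frac{x(\log\log x)^{s-1}}{\log x}.
\]
\item There is an $m$ such that $\Phi(mt)=0$ for all $t$ coprime to $m$, and $a_f(m)=0$ for some cuspidal eigenform $f$ of level one.
\end{enumerate}
\end{thm}

Thus no polynomial equation in $n$ and the $M_a(n)$ detects the squarefree numbers or the sums of two squares. By Theorem \ref{thm:main}, a set of primes detected by such an equation is either sparse or the set of all primes.

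\begin{rem}
The shape of $\LL(x)$ is expected to be optimal in Theorem \ref{thm:main}. For $\Phi(n)=\sigma_1(n)-b$, the theorem bounds the fibres of $\sigma_1$ uniformly in $b$. Pomerance \cite{Pomerance} proved such a bound for Euler's function, with any $\kappa<1$, and showed that it is sharp under a standard hypothesis on smooth shifted primes. The same reasoning applies to $\sigma_1$. For recent work ruling out a power saving in these problems, see \cite{OAIsmooth,LZ}.
\end{rem}

For an eigenform, the zero set is determined by the prime powers it contains. This case was studied by Serre \cite{Serre}, who also showed that a modular form of weight at least $2$ outside the span of the CM forms has a positive proportion of nonzero coefficients. For the \emph{primes} in the zero set of a quasimodular form, Kwon and Lee \cite{KL} saved a power of $\log x$ under hypotheses on the eigenforms involved. Our treatment of primes is a uniform version of Serre's method. It uses the recent zero-free half-plane for Dedekind zeta functions (Theorem \ref{thm:QRH}), which is the only input that we take from preprints.

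The main difficulty is that the equation $\Phi(n)=0$ is not multiplicative, and when $n$ has only small prime factors no single prime gives a sufficient saving. We first use a decoupling inequality, of the kind found in \cite{CTV}, to reduce to equations $h(n)=\xi$ with $h$ a quotient of multiplicative functions. We then split the prime factors of a solution at random into two sets, and show that one set strongly constrains the other. The resulting count uses Rankin's method as in \cite{Pomerance}.

Section \ref{sec:prelims} collects the results we quote. Section \ref{sec:primes} treats coefficients at primes, and Section \ref{sec:squarefree} treats squarefree integers. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the results in level one in Section \ref{sec:levelone}.

\section{Preliminaries}\label{sec:prelims}

The letters $p$ and $\ell$ denote primes, $\omega(t)$ is the number of prime factors of $t$, and $P^+(t)$ is the largest of them. We always take $x$ large. Note that $\LL(x^\varepsilon)\geqslant\LL(x)^{\varepsilon/2}$ for fixed $\varepsilon>0$ and large $x$.

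By a \emph{primitive form} we mean either a normalized cuspidal newform of level dividing $N$, or an Eisenstein series with coefficients
\[
a_f(n)=\sum_{d\mid n}\chi(n/d)\psi(d)d^{k-1},
\]
where $\chi$ and $\psi$ are primitive characters of conductor dividing $N$. We include the quasimodular series with coefficients $\sigma_1(n)$. With $D=q\frac{d}{dq}$, every quasimodular form on $\Gamma_1(N)$ is a linear combination of $1$ and the forms $D^j(f(d\tau))$, with $f$ primitive and $d\mid N$ (see \cite{KZ}).

Fix $V$ as in Theorem \ref{thm:main}. Each $a_f$ is multiplicative. Hence there are a nonempty finite set $\mathcal F$ of primitive forms, and monomials $g_1,\dots,g_r$ in the functions $n$ and $a_f(n)$ for $f\in\mathcal F$, with the following property. For each $\Phi\in V$ and $m\geqslant1$ there is a vector $\alpha(m)\in\C^r$ such that
\begin{equation}\label{eq:expansion}
\Phi(mt)=\sum_{i=1}^r\alpha_i(m)g_i(t)\qquad\text{whenever }(t,mN)=1.
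\end{equation}
The $g_i$ are multiplicative. Until the end of Section \ref{sec:main}, all constants depend only on $N$, $\mathcal F$, and the $g_i$.

Let $K$ be a sufficiently large number field. The $a_f(n)$ are integers of $K$, and every conjugate of $a_f(p)$ has absolute value at most $p^k$, where $k$ is the weight of $f$. For each prime $\lambda\mid\ell$ of $K$ there is a representation
\[
\rho_{f,\lambda}:\operatorname{Gal}(\overline\Q/\Q)\to\GL_2(\OO_\lambda),
\]
unramified outside $N\ell$, whose trace at a Frobenius element for $p\nmid N\ell$ is $a_f(p)$. For cusp forms this is due to Deligne and Deligne--Serre \cite{Deligne,DS}. For Eisenstein series it is $\chi\oplus\psi\chi_\ell^{k-1}$, where $\chi_\ell$ is the cyclotomic character.

The following extension of the quasi-Riemann hypothesis of \cite{OAIqrh} is due to Cureton and Thorner \cite[Theorem 1.1]{CT}. Liu \cite[Main theorem]{Liu} obtains a larger half-plane. Any half-plane independent of the field would suffice for us.

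\begin{thm}\label{thm:QRH}
For every number field $M$, the function $\zeta_M(s)$ has no zeros with $\operatorname{Re}s>31/32$.
\end{thm}

We need only the following upper bound; see \cite{FSW} for an asymptotic formula.

\begin{lem}\label{lem:chebotarev}
Let $M/\Q$ be Galois of degree $n$, let $R$ be the product of the ramified primes, and let $\mathcal D\subseteq\operatorname{Gal}(M/\Q)$ be stable under conjugation. If $nR\leqslant y^{1/100}$, then the number of unramified $p\leqslant y$ with Frobenius in $\mathcal D$ is $O(y|\mathcal D|/n)$, with an absolute constant.
\end{lem}

\begin{proof}
We may suppose that $\mathcal D$ is the conjugacy class of an element $\sigma$. Let $H=\langle\sigma\rangle$, and let $\pi$ be the number of primes in question. Each of them lies below $n/(|H||\mathcal D|)$ primes of $M^H$ of degree one with Artin symbol $\sigma$. By orthogonality of the characters $\psi$ of $H$,
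\[
\frac{n\pi}{|\mathcal D|}\ll\sum_\psi\overline{\psi(\sigma)}\sum_{\mathfrak a}\psi(\mathfrak a)\Lambda(\mathfrak a)e^{-N\mathfrak a/y},
\]
since every ideal $\mathfrak a$ of $M^H$ makes a nonnegative contribution.

The Hecke $L$-functions $L(s,\psi)$ have product $\zeta_M(s)$, so none vanishes for $\operatorname{Re}s>31/32$. The partial fraction expansion \cite[Section 5]{LO} and the conductor-discriminant formula give
\[
\sum_\psi\left|\frac{L'}{L}\left(\tfrac{63}{64}+it,\psi\right)\right|\ll\log|d_M|+n\log(|t|+2).
\]
Also $\log|d_M|\leqslant n\log(nR)$ by \cite[Proposition 6]{Serre}. Mellin inversion now shows that the double sum above is $y+O(y^{63/64}n\log(2nR))\ll y$.
\end{proof}

\section{Fourier coefficients at primes}\label{sec:primes}

In this section we prove two estimates over primes. It is essential that the first is uniform in $\beta$.

\begin{prop}\label{prop:primes}
There exist $E$, a set $S$ containing the prime divisors of $N$, and $\delta>0$ with the following property. For each class $C$ and each $\beta\in\C^r$, the sum $\sum_i\beta_ig_i(p)$ vanishes either for all $p\in C$, or for only $O(y^{1-\delta})$ primes $p\leqslant y$ in $C$. The implied constant does not depend on $\beta$. If $N=1$, one may take $E=\Q$ and $S=\emptyset$.
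\end{prop}

\begin{proof}
Expand the $\beta_i$ in a $K$-basis of their span. The equation becomes a system of equations with coefficients in $K$, so it suffices to treat $\beta\in K^r$.

Fix $\lambda\mid\ell$, and let $\Gamma$ be the image of $\chi_\ell\oplus\bigoplus_{f\in\mathcal F}\rho_{f,\lambda}$. This is a compact $\ell$-adic Lie group of some dimension $u\geqslant1$. Let $\Gamma_\nu$ be the kernel of reduction modulo $\ell^\nu$, and let $X_1,\dots,X_u$ be a $\Z_\ell$-basis for the integral matrices in its Lie algebra. For a fixed large $\nu_0$, the map
\[
z\longmapsto\exp\bigl(\ell^{\nu_0}(z_1X_1+\dots+z_uX_u)\bigr)
\]
is a bijection $\Z_\ell^u\to\Gamma_{\nu_0}$. It takes cosets of $\ell^\nu\Z_\ell^u$ to cosets of $\Gamma_{\nu_0+\nu}$. Let $E$ be the field with Galois group $\Gamma/\Gamma_{\nu_0}$, and let $S$ be the set of prime divisors of $N\ell$.

Given a class $C$, choose a coset of $\Gamma_{\nu_0}$ which contains a Frobenius element for each $p\in C$, and parametrize it by $z$ as above. Each $g_i$ comes from a class function on $\Gamma$. On our coset this function is a power series $G_i\in\OO_\lambda\langle z\rangle$, that is, one with integral coefficients tending to zero. Put $G=\sum\beta_iG_i$. If $G=0$, the first alternative holds.

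Otherwise, scale $G$ to have integral coefficients and nonzero reduction $\overline G$ modulo $\lambda$. The integral series in the $K_\lambda$-span of the $G_i$ form a finitely generated $\OO_\lambda$-module. So $\overline G$ is a polynomial of degree less than some integer $b$ independent of $\beta$. Make the measure-preserving substitution
\[
z_j\mapsto z_j+z_1^{b^{j-1}}\qquad(2\leqslant j\leqslant u).
\]
As a polynomial in $z_1$, $\overline G$ now has some degree $e<b^u$, and its leading coefficient is a nonzero constant. For fixed $z_2,\dots,z_u$, Weierstrass preparation writes $G$ as a unit times a monic polynomial of degree $e$ in $z_1$. If $e=0$, then $G$ has no zeros. If $e\geqslant1$, then $|G(z)|\leqslant\ell^{-\nu}$ forces $z_1$ to be within $\ell^{-\nu/e}$ of one of $e$ roots.

Thus the set where $|G|\leqslant\ell^{-\nu}$ has measure $O(\ell^{-\nu/b^u})$. It is a union of cosets of $\ell^\nu\Z_\ell^u$. Since $G$ comes from a class function, the primes we are counting have Frobenius in a conjugation-stable subset of $\Gamma/\Gamma_{\nu_0+\nu}$ of density $O(\ell^{-\nu/b^u})$. This group has order $O(\ell^{u\nu})$. Lemma \ref{lem:chebotarev}, with $\ell^{u\nu}\asymp y^{1/200}$, gives the second alternative.

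Finally, suppose that $N=1$, and let $Y$ be the set of primes at which the sum vanishes. Apply what we have proved with $\ell=2$ and $\ell=3$, obtaining fields $E_2$ and $E_3$. For either field, $Y$ is a union of classes together with $O(y^{1-\delta})$ further primes up to $y$. The field $E_2\cap E_3$ is unramified at every prime, so it equals $\Q$. By Chebotarev's theorem, the density $\varrho$ of $Y$ therefore satisfies $\varrho=\varrho^2$. If $\varrho=0$, then $Y$ contains no class. If $\varrho=1$, then $Y$ contains every class for both fields, and hence every prime.
\end{proof}

\begin{lem}\label{lem:divisibility}
There are a finite set of primes $S_0$ and constants $A,\delta>0$ such that, for $f\in\mathcal F$ and squarefree $d\leqslant y^\delta$ with no prime factor in $S_0$,
\[
\#\{p\leqslant y: a_f(p)\neq0,\ d\mid N_{K/\Q}(a_f(p))\}\ll A^{\omega(d)}\,\frac yd.
\]
\end{lem}

\begin{proof}
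We may ignore the primes $p\mid dN$. At the cost of a factor $[K:\Q]^{\omega(d)}$, we fix one prime $\lambda$ above each $\ell\mid d$ and require that $\lambda\mid a_f(p)$.

If $f$ has weight one, then $a_f(p)$ takes finitely many values. We put into $S_0$ the primes dividing the norms of the nonzero values, and the claim is trivial. From now on the weight $k$ is at least $2$.

If $f$ is an Eisenstein series, then $\lambda\mid\chi(p)+\psi(p)p^{k-1}$ implies $p^w\equiv1\pmod\ell$, where $w=2(k-1)\varphi(N)$. So $p$ lies in one of at most $w^{\omega(d)}$ residue classes modulo $d$.

Suppose that $f$ has complex multiplication. Then it comes from a Hecke character $\xi$ of an imaginary quadratic field $K_0$, with $\xi((v))=v^{k-1}$ for $v\equiv1\pmod N$. We may assume that $K$ contains $K_0$ and the values of $\xi$. If $a_f(p)\ne0$, then $(p)=\mathfrak p\bar{\mathfrak p}$ splits and $a_f(p)=\xi(\mathfrak p)+\xi(\bar{\mathfrak p})$. Write $\mathfrak p\mathfrak a=(v)$ with $v\equiv1\pmod N$, where $\mathfrak a$ belongs to a fixed finite set of integral ray class representatives. Then $|v|^2\ll y$ and
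\[
\xi(\bar{\mathfrak a})v^{k-1}+\xi(\mathfrak a)\bar v^{k-1}\equiv0\pmod\lambda.
\]
The left side is a nonzero binary form of degree $k-1$ in the coordinates of $v$. For $\ell$ outside a finite set it stays nonzero modulo $\lambda$, and so has at most $(k-1)\ell$ zeros in $\F_\ell^2$. Hence $v$ lies in at most $(k-1)^{\omega(d)}d$ classes modulo $d$. Each contains $O(y/d^2)$ possible $v$ when $d\leqslant y^{1/2}$.

It remains to treat cusp forms without complex multiplication. Let $G_\lambda$ be the image of $\rho_{f,\lambda}$ modulo $\lambda$. By Ribet \cite[Theorem 2.1]{Ribet85}, for all but finitely many $\lambda$ this group is irreducible and has order divisible by $\ell$. For $\ell\geqslant7$, Dickson's classification then shows that its commutator subgroup is conjugate to $\SL_2(\F_Q)$, with $Q$ a power of $\ell$.

Let $G\subseteq\prod_{\ell\mid d}G_\lambda$ be the joint image. Its commutator subgroup surjects onto each $\SL_2(\F_Q)$. These groups are perfect, and their simple quotients are pairwise nonisomorphic. By Goursat's lemma, $G$ contains their product.

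For $g\in G_\lambda$, the matrices $X\in M_2(\F_Q)$ with $\operatorname{tr}(gX)=0$ lie in a hyperplane. Each line through the origin contains at most two matrices of determinant one. So the proportion of $g\SL_2(\F_Q)$ with trace zero is at most
\[
\frac{2(Q^2+Q+1)}{Q^3-Q}\leqslant\frac3\ell.
\]
The elements of $G$ with all traces zero thus have density at most $3^{\omega(d)}/d$. Since $|G|\leqslant d^{4[K:\Q]}$ and only divisors of $dN$ ramify, Lemma \ref{lem:chebotarev} applies when $\delta$ is small enough.
\end{proof}

We fix $E$, $S$, $S_0$, and one $\delta\in(0,\frac12)$ which is valid in both results.

\section{Vanishing at squarefree integers}\label{sec:squarefree}

Fix a class $C$. Call an index $i$ \emph{active} if $g_i$ is not identically zero on $C$. Call $p\in C$ \emph{regular} if $g_i(p)\neq0$ for every active $i$. By Proposition \ref{prop:primes}, only $O(y^{1-\delta})$ primes $p\leqslant y$ in $C$ fail to be regular. Let $\TT_C$ be the set of squarefree integers composed of regular primes of $C$. We begin with equations having two terms.

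\begin{prop}\label{prop:ratio}
Let $i$ and $j$ be active indices such that $g_i$ and $g_j$ are not proportional on $C$, and put $h=g_i/g_j$. There is a $\kappa>0$ such that, uniformly in $\xi\in\C$,
\[
\#\{t\in\TT_C: t\leqslant x,\ h(t)=\xi\}\ll x\LL(x)^{-\kappa}.
\]
\end{prop}

\begin{proof}
For $\xi\in K^\times$, let $\supp\xi$ be the set of rational primes lying below some $\lambda$ with $v_\lambda(\xi)\ne0$. For regular $p$, the numbers $g_i(p)$ and $g_j(p)$ are nonzero algebraic integers with conjugates of size $p^{O(1)}$. After enlarging $A$, we therefore have
\begin{equation}\label{eq:radical}
\prod_{\ell\in\supp h(p)}\ell\leqslant\bigl|N_{K/\Q}(g_i(p)g_j(p))\bigr|\leqslant p^A.
\end{equation}
We first observe that, for regular $p\leqslant y$ and any $\varepsilon>0$,
\begin{equation}\label{eq:values}
h(p)\text{ takes }O_\varepsilon(y^\varepsilon)\text{ values with any given support}.
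\end{equation}
Indeed, let $R\leqslant y^A$ be the product of the primes in the support. The ideal $(h(p))$ is a quotient of two integral ideals of norm at most $y^A$, composed of primes dividing $R$. The number of such integral ideals is at most
\[
y^{A\varepsilon}\prod_{\ell\mid R}(1-\ell^{-\varepsilon})^{-[K:\Q]}\ll_\varepsilon y^{2A\varepsilon}.
\]
Two values generating the same ideal differ by a unit whose logarithmic embedding has size $O(\log y)$, and there are $(\log y)^{O(1)}$ such units. This proves \eqref{eq:values}.

Put
\[
\eta=\frac\delta4,\qquad B=\left\lceil\frac A\eta\right\rceil,\qquad \eta_1=\frac{\eta}{4|\mathcal F|},\qquad\theta=\frac{\eta_1}{8}\cdot\frac{\log\log\log x}{\log\log x}.
\]
For regular $p$, let $\Lambda(p)$ be the set of $\ell\in\supp h(p)$ with $\ell>p^\eta$. Then $|\Lambda(p)|\leqslant B$ by \eqref{eq:radical}. Let $b(p)$ be the product of the $\ell\in\supp h(p)\setminus S_0$ with $\ell\leqslant p^\eta$. Given a set of primes $\Sigma$, we say that $p$ is \emph{tied to $\Sigma$} if one of the following holds:
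\begin{enumerate}[label=\rm{(\alph*)}]
\item $\Lambda(p)\subseteq\Sigma$ and $b(p)\leqslant p^\eta$;
\item the prime factors of $b(p)$ which lie in $\Sigma$ have product at least $p^{\eta/4}$.
\end{enumerate}
This property is preserved when $\Sigma$ is enlarged.

\smallskip\noindent\emph{Step 1: few integers are composed of tied primes.}
Suppose that $|\Sigma|\leqslant3A\log x$. We count the tied primes in $(y/2,y]$, for $y\geqslant(\log x)^{B/\eta}$.

In case (a) there are $O((\log x)^By^\eta)$ possibilities for $\supp h(p)$. By \eqref{eq:values} there are then $O((\log x)^By^{2\eta})$ possibilities for $h(p)$. Since $g_i$ and $g_j$ are not proportional, Proposition \ref{prop:primes} shows that each value is taken $O(y^{1-\delta})$ times. So case (a) contributes
\[
\ll(\log x)^By^{1-2\eta}\leqslant y^{1-\eta}.
\]

In case (b), each $\ell\mid b(p)$ is different from $p$. It therefore divides $N_{K/\Q}(a_f(p))$ for some $f$ appearing in $g_i$ or $g_j$, and $a_f(p)\neq0$ by regularity. For one such $f$, the corresponding primes $\ell\in\Sigma$ have product at least $p^{\eta_1}$. Multiplying them together one at a time, we find a squarefree divisor $d$ of $N_{K/\Q}(a_f(p))$, composed of primes in $\Sigma\setminus S_0$, with
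\[
p^{\eta_1}\leqslant d\leqslant p^{\eta_1+\eta}\leqslant y^\delta.
\]
Summing Lemma \ref{lem:divisibility} over such $d$, we see that case (b) contributes
\[
\ll y\sum_{d\geqslant(y/2)^{\eta_1}}\frac{A^{\omega(d)}}d\ll y^{1-2\theta}\exp\Bigl(A\sum_{\ell\in\Sigma}\ell^{-1+2\theta/\eta_1}\Bigr).
\]
The last sum is at most the same sum over all $\ell\leqslant(\log x)^2$, which is
\[
\ll(\log x)^{4\theta/\eta_1}\log\log\log x=(\log\log x)^{1/2}\log\log\log x=o(\log\log x).
\]

Altogether there are at most $y^{1-2\theta}(\log x)^{o(1)}$ tied primes in $(y/2,y]$. Summing dyadically gives
\[
\sum_{p\text{ tied to }\Sigma}p^{-1+\theta}\leqslant\sum_{p\leqslant(\log x)^{B/\eta}}p^{-1+\theta}+\theta^{-1}(\log x)^{o(1)}=(\log x)^{o(1)}.
\]
By Rankin's method, uniformly in $\Sigma$ and $z\geqslant1$,
\begin{equation}\label{eq:rankin}
\#\{t\leqslant z: t\text{ squarefree and composed of primes tied to }\Sigma\}\leqslant z^{1-\theta}\exp\bigl((\log x)^{o(1)}\bigr).
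\end{equation}

\smallskip\noindent\emph{Step 2: every solution has a large tied divisor.}
We may assume that there is a solution $t\leqslant x$, so that $\xi\in K^\times$. For $t_1\in\TT_C$ with $t_1\leqslant x$, put
\[
\Sigma(t_1)=\supp\xi\cup\bigcup_{p\mid t_1}\supp h(p).
\]
Then $|\Sigma(t_1)|\leqslant3A\log x$ by \eqref{eq:radical}. Let $\eta_2=2^{-B-3}$. We claim that every solution $t$ factors as $t_1t_2$, where $t_2\geqslant t^{\eta_2}$ and every prime factor of $t_2$ is tied to $\Sigma(t_1)$.

Choose a random divisor $t'$ of $t$ by including each prime factor independently with probability $\frac12$. Fix $p\mid t$, and condition on $p\nmid t'$. We have $\prod_{p'\mid t}h(p')=\xi$. So each $\ell\in\supp h(p)$ belongs either to $\supp\xi$, or to $\supp h(p')$ for some other prime $p'\mid t$. In the latter case fix one such $p'$; then $\ell\in\Sigma(t')$ whenever $p'\mid t'$.

If $b(p)\leqslant p^\eta$, it follows that (a) holds for $\Sigma(t')$ with probability at least $2^{-B}$. If $b(p)>p^\eta$, consider
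\[
Y=\frac1{\log b(p)}\sum_{\substack{\ell\mid b(p)\\ \ell\in\Sigma(t')}}\log\ell\in[0,1].
\]
Its mean is at least $\frac12$. Hence $Y\geqslant\frac14$ with probability at least $\frac13$, and then (b) holds.

Now remove the conditioning. With probability at least $\eta_2$, the prime $p$ does not divide $t'$ and is tied to $\Sigma(t')$. Let $t_2$ be the product of all such $p\mid t$. The mean of $\log t_2$ is at least $\eta_2\log t$, so $t_2\geqslant t^{\eta_2}$ for some $t'$. Since $t'$ divides $t_1=t/t_2$, the claim follows.

\smallskip\noindent\emph{Step 3: conclusion.}
If $x^{1/2}<t\leqslant x$, then $t_1\leqslant x^{1-\eta_2/2}$. By \eqref{eq:rankin}, the number of solutions is at most
\[
x^{1/2}+\exp\bigl((\log x)^{o(1)}\bigr)\sum_{t_1\leqslant x^{1-\eta_2/2}}\left(\frac x{t_1}\right)^{1-\theta}\leqslant x^{1-\theta\eta_2/2}\exp\bigl((\log x)^{o(1)}\bigr).
\]
As $x^\theta=\LL(x)^{\eta_1/8}$, this proves the proposition.
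\end{proof}

The next lemma passes from two terms to any number of terms.

\begin{lem}\label{lem:decoupling}
Let $I$ be a finite set, $s\geqslant1$, and $0\leqslant\varepsilon\leqslant1$. Let $\mu_1,\dots,\mu_{s-1}$ be finitely supported measures of mass at most $1$ on $(\C^\times)^I$. Suppose that each gives mass at most $\varepsilon$ to every set $\{X:X_i/X_j=\xi\}$ with $i\neq j$. If $\beta\in\C^I$ is nonzero and has at most $s$ nonzero coordinates, then the solutions of
\begin{equation}\label{eq:multilinear}
\sum_{i\in I}\beta_iX^{(1)}_i\cdots X^{(s-1)}_i=0
\end{equation}
have measure at most $2\varepsilon^{2^{1-s}}$ with respect to $\mu_1\times\dots\times\mu_{s-1}$.
\end{lem}

\begin{proof}
We use induction on $s$. If $\beta$ has only one nonzero coordinate, there are no solutions. Otherwise choose $a\neq b$ with $\beta_a\beta_b\ne0$, and let $P$ be the measure in question. By the Cauchy--Schwarz inequality, $P^2$ is at most the measure of the tuples $(X,Y,X^{(2)},\dots,X^{(s-1)})$ for which \eqref{eq:multilinear} holds both with $X^{(1)}=X$ and with $X^{(1)}=Y$.

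The tuples with $X_a/X_b=Y_a/Y_b$ have measure at most $\varepsilon$. For any other pair $(X,Y)$, put
\[
\beta_i'=\beta_i(X_iY_b-Y_iX_b).
\]
Then $\beta'_a\ne0$ and $\beta_b'=0$, and the two equations imply $\sum_i\beta'_iX_i^{(2)}\cdots X_i^{(s-1)}=0$. By induction,
\[
P^2\leqslant\varepsilon+2\varepsilon^{2^{2-s}}\leqslant4\varepsilon^{2^{2-s}}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:isolated}
There is a $\kappa>0$ such that, uniformly in $\beta\in\C^r$, only $O(x\LL(x)^{-\kappa})$ integers $t\in\TT_C$ with $1<t\leqslant x$ satisfy both
\begin{equation}\label{eq:isolated}
\sum_i\beta_ig_i(t)=0\qquad\text{and}\qquad\sum_i\beta_i\,g_i\!\left(\frac t{P^+(t)}\right)g_i(p)\neq0\ \text{ for some }p\in C.
\end{equation}
\end{prop}

\begin{proof}
Put $\eta=1/(4r)$. First suppose that $P^+(t)>x^\eta$, and fix $t'=t/P^+(t)\leqslant x^{1-\eta}$. By \eqref{eq:isolated} and Proposition \ref{prop:primes}, there are $O((x/t')^{1-\delta})$ choices for $P^+(t)$. Summing over $t'$ gives $O(x^{1-\delta\eta})$.

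Now suppose that $P^+(t)\leqslant x^\eta$ and $t>x^{1/2}$. Fix $w=\omega(t)$, for which there are $O(\log x)$ choices. Inactive indices contribute nothing to \eqref{eq:isolated}. If $g_i=\gamma g_j$ on $C$, then in both sums we may delete the term $i$ and add $\gamma^w\beta_i$ to $\beta_j$. We may therefore assume that the sums run over a set $I$ of active indices with the $g_i$ pairwise nonproportional on $C$. The new vector $\beta$ depends on $t$ only through $w$, and the second condition in \eqref{eq:isolated} shows that it is nonzero.

By grouping prime factors, write
\[
t=t_0t_1\cdots t_{r-1},\qquad x^\eta\leqslant t_j\leqslant x^{2\eta}\quad(1\leqslant j\leqslant r-1).
\]
Fix $t_0$, and fix powers of two $T_j$ with $T_j/2<t_j\leqslant T_j$ for $j\geqslant1$. Let $\mu_j$ place mass $1/T_j$ at $(g_i(t_j))_{i\in I}$ for each $t_j\in\TT_C$ with $t_j\leqslant T_j$. By Proposition \ref{prop:ratio}, these measures satisfy the hypothesis of Lemma \ref{lem:decoupling} with $\varepsilon=\LL(x)^{-\kappa_1}$, for some $\kappa_1>0$.

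Apply that lemma with $s=r$ to the nonzero vector $(\beta_ig_i(t_0))_{i\in I}$. It shows that there are at most $2\varepsilon^{2^{1-r}}T_1\cdots T_{r-1}$ choices of $(t_1,\dots,t_{r-1})$. Finally we sum over $t_0\ll x/(T_1\cdots T_{r-1})$, over the $T_j$, and over $w$. The total is $O(x(\log x)^r\varepsilon^{2^{1-r}})$, as required.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first express the containment of a cell in $Z(\Phi)$ as a linear condition. For $\mathbf C=(C_1,\dots,C_s)$, let $U_{\mathbf C}\subseteq\C^r$ be the span of the vectors
\[
\bigl(g_i(p_1)\cdots g_i(p_s)\bigr)_{1\leqslant i\leqslant r},\qquad p_j\in C_j,
\]
where the $p_j$ need not be distinct.

\begin{lem}\label{lem:criterion}
Let $\alpha(m)$ be any vector satisfying \eqref{eq:expansion}. Then $[m;\mathbf C]\subseteq Z(\Phi)$ if and only if $\sum_i\alpha_i(m)u_i=0$ for all $u\in U_{\mathbf C}$.
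\end{lem}

\begin{proof}
By \eqref{eq:expansion}, the containment says that $\sum_i\alpha_i(m)g_i(p_1)\cdots g_i(p_s)=0$ whenever the $p_j\in C_j$ are distinct and do not divide $m$. By Proposition \ref{prop:primes}, a combination of the $g_i$ which vanishes at all but finitely many primes of a class vanishes on the whole class. We may therefore remove the restrictions on $p_1,\dots,p_s$ one variable at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $E$ and $S$ from Proposition \ref{prop:primes}, and let $J$ be the number of classes. Let $[m;\mathbf C]$ be a maximal cell with $x^{1/2}<m\leqslant x$. For each class $C$, let $t_C$ be the product of the regular primes $p\in C$ with $p\,\|\,m$, and write
\[
m=m_*\prod_Ct_C.
\]
Every prime which divides $m_*$ exactly once lies in $S$ or is not regular. An Euler product shows that $\sum m_*^{-1+\delta/2}$, taken over all integers with this property, converges. Hence only $O(x^{1-\delta/8})$ integers $m\leqslant x$ have $m_*>x^{1/4}$.

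For each remaining $m$ there is a class $C$ with $t:=t_C>x^{1/(4J)}$. Put $m_0=m/t$ and $p=P^+(t)$. Since $(t,m_0N)=1$, the vectors
\[
\bigl(\alpha_i(m_0)g_i(t)\bigr)_i\qquad\text{and}\qquad\bigl(\alpha_i(m_0)g_i(t/p)\bigr)_i
\]
satisfy \eqref{eq:expansion} for $m$ and $m/p$, respectively.

Fix a basis of $U_{\mathbf C}$; it has at most $r$ elements. The cell $[m;\mathbf C]$ lies in $Z(\Phi)$, and by maximality $[m/p;\mathbf C,C]$ does not. By Lemma \ref{lem:criterion}, there is a basis vector $u$ such that $t$ satisfies \eqref{eq:isolated} with $\beta_i=\alpha_i(m_0)u_i$. Applying Proposition \ref{prop:isolated} for each $C$, $m_0$, and $u$, we find that the number of these $m$ is
\[
\ll\sum_{m_0\leqslant x^{1-1/(4J)}}\frac x{m_0}\,\LL\bigl(x^{1/(4J)}\bigr)^{-\kappa}\ll x\LL(x)^{-\kappa/(10J)}.
\]
None of the constants depends on $\Phi$ or $\mathbf C$.
\end{proof}

\section{Zero sets in level one}\label{sec:levelone}

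Now let $N=1$. There is a single class, consisting of all primes. We write $[m;s]$ for a cell of dimension $s$, and $U_s$ for the corresponding space. We need the following standard consequence of Ribet's work.

\begin{lem}\label{lem:independence}
As functions on the primes, $p$ and the $a_f(p)$, for $f$ a normalized cuspidal eigenform of level one, are algebraically independent over $\C$.
\end{lem}

\begin{proof}
Take finitely many distinct $f$. As before, it suffices to consider relations with coefficients in $K$. Let $G$ be the Zariski closure over $\overline\Q_\ell$ of the image of $\chi_\ell\oplus\bigoplus_f\rho_{f,\lambda}$, and let $H$ be its image in $\prod_f\PGL_2$. Forms of level one do not have complex multiplication, so $H$ surjects onto each factor \cite[Section 4]{Ribet77}.

Suppose that $H$ is not the whole product. By Goursat's lemma for simple Lie algebras, the projection of $H^\circ$ to some two factors $f\ne g$ is the graph of an automorphism of $\PGL_2$, which must be inner. So $\operatorname{tr}^2/\det$ agrees on these two factors of $H^\circ$. Writing $k_f$ and $k_g$ for the weights, we obtain
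\[
a_f(p)p^{k_g/2}=\pm a_g(p)p^{k_f/2},
\]
with a fixed sign, on a set of primes of positive upper density. By Proposition \ref{prop:primes} this holds for all primes. By Chebotarev's theorem it extends to an identity of traces, and evaluation at the identity element shows that the sign is $+$. Strong multiplicity one gives $f=g$, a contradiction.

Hence $H=\prod_f\PGL_2$, and the commutator subgroup of $G$ is $\prod_f\SL_2$. Since $\chi_\ell$ has infinite image, $\chi_\ell$ and the traces are algebraically independent on $G$. Frobenius elements are dense in $G$, so the lemma follows.
\end{proof}

The polynomials $X$ and $1+X^j$, for $j$ odd, are multiplicatively independent modulo constants. Indeed, $1+X^j$ vanishes at $e^{\pi i/j}$, while $1+X^{j'}$ does not for $j'<j$. So Lemma \ref{lem:independence} shows that distinct monomials in $n$, the $\sigma_{k-1}(n)$, and the cuspidal $a_f(n)$ are not proportional on the primes.

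Write a nonzero $\Phi\in\RR_1$ as $\sum_{i=1}^r\alpha_ig_i$, with distinct monomials $g_i$ and all $\alpha_i\neq0$. In \eqref{eq:expansion} we may take $\alpha_i(m)=\alpha_ig_i(m)$. Put
\[
Z_0:=\{n:g_1(n)=\dots=g_r(n)=0\}\subseteq Z(\Phi).
\]
If $m\in Z_0$, then $a_f(m)=0$ for some cuspidal $f$, and $mt\in Z_0$ for every $t$ coprime to $m$. Lemma \ref{lem:criterion} gives the implication
\begin{equation}\label{eq:trivial}
U_s=\C^r\ \text{ and }\ [m;s]\subseteq Z(\Phi)\quad\Longrightarrow\quad m\in Z_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Take $\Phi=c_F$. By \eqref{eq:linear}, each $g_i$ is of the form $n^j\sigma_{k-1}(n)$ or $n^ja_f(n)$. By Lemma \ref{lem:independence}, we may regard the functions $g_i(p_1)g_i(p_2)$ as the polynomials
\[
(X^j+X^{j+k-1})(Y^j+Y^{j+k-1})\qquad\text{and}\qquad X^jY^jA_fB_f
\]
in independent variables $X,Y,A_f,B_f$. Each contains a monomial which appears in none of the others, namely $X^jY^{j+k-1}$ or $X^jY^jA_fB_f$. So they are linearly independent, and $U_2=\C^r$. Multiplying by the values at a regular prime, we get $U_s=\C^r$ for all $s\geqslant2$.

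By \eqref{eq:trivial}, all cells of $Z(F)$ of dimension at least $2$ lie in $Z_0$. By Theorem \ref{thm:main}, the maximal cells of dimension $0$ form a sparse set. Hence
\begin{equation}\label{eq:decomposition}
Z(F)=Z_0\cup\bigcup_{m\in\MM(F)}[m;1]\cup(\text{a sparse set}).
\end{equation}
Let $m\in\MM(F)$. By Lemma \ref{lem:criterion}, for every prime $p$ we have
\begin{equation}\label{eq:mp}
\sum_kP_k(mp)\sigma_{k-1}(m)(1+p^{k-1})+\sum_fP_f(mp)a_f(m)a_f(p)=0.
\end{equation}
Lemma \ref{lem:independence} shows that $a_f(m)=0$ for every $f$ occurring in $F$. If every $P_k=0$, this says that $m\in Z_0$, and \eqref{eq:decomposition} gives (2).

Suppose that some $P_k\ne0$. Then $Z_0$ is empty, and it remains to prove that $\MM(F)$ is finite. Let $j$ be the least exponent appearing in any $P_k$, and let $b_k$ be the coefficient of $X^j$ in $P_k(X)$. Taking the coefficient of $p^j$ in \eqref{eq:mp} gives
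\[
\sum_kb_k\sigma_{k-1}(m)=0.
\]
Let $k_0$ be the largest $k$ with $b_k\neq0$. We have $\sigma_{k_0-1}(m)\geqslant m^{k_0-1}$, and $\sigma_{k-1}(m)\leqslant m^k\leqslant m^{k_0-2}$ for even $k<k_0$. Therefore
\[
m\leqslant\frac1{|b_{k_0}|}\sum_{k<k_0}|b_k|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
The set displayed in Theorem \ref{thm:linear} (2) is either empty or of positive lower density. This gives the first assertion. If the generalized Lehmer conjecture holds and some $f$ occurs in $F$, then the relevant displayed set in Theorem \ref{thm:linear} is empty, so $Z(F)$ is sparse. Conversely, if $a_f(m)=0$ for some $m$, then the zero set of the cusp form $f$ has positive lower density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The three cases are mutually exclusive. If $Z_0\ne\emptyset$, then (3) holds, so we assume that $Z_0=\emptyset$.

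Let $\mu$ be the distribution of $(g_i(p))_i$ for a uniformly chosen regular prime $p\leqslant y$. By Proposition \ref{prop:primes}, it satisfies the hypothesis of Lemma \ref{lem:decoupling} with $\varepsilon\to0$ as $y\to\infty$. Applied to $s\geqslant r-1$ copies of $\mu$, that lemma shows that no nonzero vector annihilates $U_s$. By \eqref{eq:trivial}, every cell in $Z(\Phi)$ therefore has dimension at most $r-2$.

If there is no cell of positive dimension, Theorem \ref{thm:main} gives (1). Otherwise let $s\geqslant1$ be the largest dimension of a cell. For $0\leqslant j\leqslant s$, let $\MM_j$ be the set of $m$ for which $[m;j]$ is maximal. Then $\MM_s\neq\emptyset$. Each $\MM_j$ is sparse by Theorem \ref{thm:main}, so partial summation gives
\begin{equation}\label{eq:tail}
\sum_{\substack{m\in\MM_j\\ m>z}}\frac1m\ll\LL(z)^{-\kappa/2}.
\end{equation}
By Landau's theorem, the number of squarefree integers up to $x$ with $j\geqslant1$ prime factors is
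\[
\pi_j(x)\sim\frac{x(\log\log x)^{j-1}}{(j-1)!\,\log x}.
\]
Only $o(\pi_j(x))$ of them are divisible by a given prime.

We now count the elements up to $x$ of the maximal cells. By \eqref{eq:tail}, the cells with $m>x^{1/2}$ contribute $o(x/\log x)$, as do those with $j=0$. For $j\geqslant1$ and $m\leqslant x^{1/2}$, the cell $[m;j]$ contributes $O(\pi_j(x)/m)$. So the cells with $j<s$ contribute $o(\pi_s(x))$ in total. Those with $j=s$ and $z<m\leqslant x^{1/2}$ contribute $O(\pi_s(x)\LL(z)^{-\kappa/2})$.

For fixed $m$, the cell $[m;s]$ has $(1+o(1))\pi_s(x)/m$ elements up to $x$. If $mt=m't'$ with $m\ne m'$, then $t$ or $t'$ shares a prime factor with $mm'$. Hence two distinct fixed cells of dimension $s$ have $o(\pi_s(x))$ such elements in common. Letting $x\to\infty$ and then $z\to\infty$, we conclude that
\[
\#\{n\leqslant x:\Phi(n)=0\}\sim\pi_s(x)\sum_{m\in\MM_s}\frac1m,
\]
which is (2).
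\end{proof}

\begin{rem}
Cells of every dimension occur. On integers $n=p_1\cdots p_s$ with distinct prime factors, the $s+1$ functions $n,\sigma_1(n),\sigma_3(n),\dots,\sigma_{2s-1}(n)$ are polynomials in $s$ variables. They therefore satisfy a nontrivial polynomial relation.
\end{rem}

\end{document}
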